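\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\Cb}{\mathscr{C}_{\mathrm{b}}}
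\newcommand{\Bf}{\mathscr{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cst}[1]{\underline{#1}}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cofib}{cofib}

\title{\texorpdfstring{$K$}{K}-theory of germs of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aoki's theorems on the ring of continuous functions from a compact Hausdorff space to a local division ring: the computation of its negative $K$-theory and its $K$-regularity. We show that valuation rings detect the $K$-theory of the ring of germs at a point. The reason is that an affine variety over a local field is a neighborhood retract of the ambient affine space. No blowups, resolution of singularities, or cdh~descent are involved.
\end{abstract}

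\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Of two numbers, the smaller divided by the larger is bounded. For two continuous functions, however, which one is smaller depends on the point, and the ratio may jump. If we allow such jumps, we get a ring that is locally a valuation ring. In this paper, we show that allowing them loses no information about the (nonconnective) algebraic $K$-theory of germs.

The $K$-theory of the ring $\Cf(X;F)$ of continuous functions on a compactum\footnote{Following~\cite{Aok24}, a \emph{compactum} is a compact Hausdorff space.}~$X$ has the following history. For $F=\RR$ and $\CC$, Rosenberg~\cite{Ros90} stated a formula for the negative $K$-groups. Over~$\CC$, Friedlander--Walker~\cite{FW01} treated simplices and Cortiñas--Thom~\cite{CT12} treated all compacta; $K$-regularity over~$\CC$ also comes from the work of these authors (see~\cite[Remark~8.2]{CT12}). Aoki~\cite[Theorems~A, B, and~C]{Aok24} then obtained the following three theorems, which we reprove in full:

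\begin{Theorem}\label{main_a}
Let $X$ be a compactum and $n\leq0$. There are isomorphisms, natural in~$X$,
\begin{align*}
K_n(\Cf(X;\RR))&\simeq\mathrm{ko}^{-n}(X),&
K_n(\Cf(X;\CC))&\simeq\mathrm{ku}^{-n}(X),&
K_n(\Cf(X;\HH))&\simeq\mathrm{ksp}^{-n}(X),
\end{align*}
whose targets are the cohomology groups of the constant sheaves of spectra.
\end{Theorem}

\begin{Theorem}\label{main_b}
If $X$ is a profinite set and $F$ a local division ring, then $K_n(\Cf(X;F))=0$ for $n<0$.
\end{Theorem}

\begin{Theorem}\label{main_c}
If $X$ is a compactum and $F$ a local division ring, then $\Cf(X;F)$ is $K$-regular; i.e., $K(\Cf(X;F))\to K(\Cf(X;F)[T_1,\dotsc,T_m])$ is an equivalence for every $m\geq0$.
\end{Theorem}

We deduce all three from one statement about germs, which appears to be new:

\begin{Theorem}\label{main_d}
Let $k$ be a local field and $X$ a compactum, profinite if $k$ is nonarchimedean. Let $\Cf(X)_x$ be the ring of germs of continuous $k$-valued functions at $x\in X$. Let $\Lambda$ be any associative $k$-algebra and $n$ any integer. For every nonzero $\alpha\in K_n(\Cf(X)_x\otimes_k\Lambda)$, there is a map of $k$-algebras $\Cf(X)_x\to V$ to a valuation ring such that $\alpha$ is nonzero in $K_n(V\otimes_k\Lambda)$.
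\end{Theorem}

\begin{remark}
In~\cite[Theorem~8.7]{Aok24}, Theorems~\ref{main_b} and~\ref{main_c} are also stated for smooth algebras over the function ring. In Section~\ref{s:smooth}, we recover this extension of Theorem~\ref{main_c} and give a counterexample to this extension of Theorem~\ref{main_b}.
\end{remark}

\subsection{Methods}\label{ss:methods}

The earlier proofs pull a $K$-theory class back from an algebraic variety and then modify the variety until the class dies. Friedlander--Walker and Cortiñas--Thom use Hironaka's theorem for this, and then use semialgebraic triangulations to lift simplices to the resolution. Aoki uses the theorems of Kerz--Strunk~\cite{KS17} and Kerz--Strunk--Tamme~\cite{KST18}, which rest on flattening by blowups, and extends them to noncommutative coefficients. He returns to~$X$ by building a Grothendieck topology on compacta, the cd~topology, and comparing it with the cdh~topology; for $K$-regularity he also needs the hypercompleteness of the cdh~site. His recent motivic refinement~\cite{Aok26} uses the cd~topology as well.

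We never modify the variety. Let $Z\subset X$ be a closed subset with complement~$U$. Suppose that a bounded continuous map $U\to k^N$ satisfies some polynomial equations asymptotically as we approach~$Z$. Composing it with a neighborhood retraction onto the variety gives an exact solution near~$Z$ with the same asymptotics. This makes a Mayer--Vietoris boundary map vanish in all degrees at once. Hence, on germs, allowing bounded discontinuities along~$Z$ is injective on $K$-theory. Iterating, we reach the ring of bounded piecewise continuous functions, and Theorem~\ref{main_d} follows. Since the statement is an injectivity, there is no descent spectral sequence to control. Since $\Lambda$ is arbitrary, polynomial variables and noncommutative~$F$ come for free.

Besides the basic properties of algebraic and topological $K$-theory, the proofs of the four theorems use excision (Theorem~\ref{excision}), the triangulability of a compact semialgebraic set, and the vanishing of Nil groups of regular coherent rings (Theorem~\ref{nil}). Triangulation is the one ingredient that Aoki's proof does without.

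Several ideas are borrowed. Retractions are used to split Mayer--Vietoris sequences in~\cite{CT12} and, for profinite sets, in~\cite[Proposition~8.3]{Aok24}. Finite filtrations by closed subsets underlie the cd~topology, and valuation rings are the familiar test objects for the cdh~topology; see~\cite{KM21}. That Theorem~\ref{main_a} should follow from its degree-zero case and a local vanishing statement is the strategy of~\cite[Section~8]{Aok24}; we carry it out with a truncation on~$X$ itself. The auxiliary results in Sections~\ref{s:exc} and~\ref{s:val} and in Section~\ref{ss:reg} are known, and are credited where we prove them.

\subsection*{Organization}

We recall excision in Section~\ref{s:exc}. Section~\ref{s:germ}, the heart of the paper, proves Theorem~\ref{main_d}. We treat valuation rings in Section~\ref{s:val} and deduce Theorems~\ref{main_a}, \ref{main_b}, and~\ref{main_c} in Section~\ref{s:main}. Section~\ref{s:smooth} is a complement that the rest of the paper does not use.

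\subsection*{Conventions}

Throughout, $F$ is a local division ring, i.e., a nondiscrete locally compact one, and $k$ is its center. Then $k$ is a local field and $F$ is finite-dimensional over it~\cite[Chapter~I]{Weil}. We write $\otimes$ for $\otimes_k$ and $\Cf(X)$ for $\Cf(X;k)$, so that $\Cf(X;F)=\Cf(X)\otimes F$. We use the maximum norm on~$k^N$.

When $k$ is nonarchimedean, \emph{we assume that all compacta are profinite}. This is harmless, since $\Cf(X;F)$ does not change if we replace~$X$ with its profinite set of connected components.

For a closed subset $Z\subset X$ with complement~$U$, we write $\Cb(U)$ for the ring of bounded continuous functions on~$U$ and $\Cf_0(U)$ for the kernel of $\Cf(X)\to\Cf(Z)$. The latter is an ideal of both $\Cf(X)$ and $\Cb(U)$. The map $\Cf(X)\to\Cf(Z)$ is surjective. In the archimedean case, this is Tietze's theorem. In the profinite case, write a function as a uniformly convergent sum of locally constant ones and extend each without increasing its norm.

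The maximal ideals of $\Cf(X)$ correspond to the points of~$X$, and we write $(-)_x$ for the localization at~$x$. Multiplying by bump functions, we see that $\Cf(X)_x$, $\Cb(U)_x$, and $\Cf_0(U)_x$ consist of germs at~$x$. In particular, they do not change when we \emph{shrink}~$X$, i.e., replace it with a closed neighborhood of~$x$.

We write $\NK_n(A)$ for the kernel of the map $K_n(A[S])\to K_n(A)$ given by $S\mapsto0$. We freely use that $K$ preserves finite products and filtered colimits of rings.

\section{Excision}\label{s:exc}

A ring map $A\to A'$ is \emph{$\Tor$-unital} if the multiplication $A'\otimes_A^{\mathrm L}A'\to A'$ is an equivalence. For example, central localizations are $\Tor$-unital. We use Suslin's excision theorem~\cite{Sus95} in the form of~\cite[Theorem~2]{Tam18}:

\begin{theorem}[Suslin, Tamme]\label{excision}
Consider a commutative square of rings
\[
\begin{tikzcd}
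A\ar[r]\ar[d]&A'\ar[d]\\
B\ar[r]&B'
\end{tikzcd}
\]
such that $0\to A\to A'\oplus B\to B'\to0$ is exact and $A\to A'$ is $\Tor$-unital. Then $K$ takes it to a cartesian square of spectra.
\end{theorem}

The following is proven by the usual square root trick; cf.~\cite{SW92} and~\cite[Section~6]{Aok24}.

\begin{lemma}\label{torunital}
For a closed subset $Z\subset X$ and a $k$-algebra~$\Lambda$, the map $\Cf(X)\otimes\Lambda\to\Cf(Z)\otimes\Lambda$ and its localizations at the points of~$X$ are $\Tor$-unital.
\end{lemma}

\begin{proof}
Let $I$ be the kernel of $\Cf(X)\to\Cf(Z)$. Take $y_1,\dotsc,y_r\in I$ and set $\mu=\max_i|y_i|$. If $k$ is archimedean, let $s=\sqrt\mu$. Otherwise, fix a uniformizer~$\pi$, write $\mu=|\pi|^v$, and let $s=\pi^{\lfloor v/2\rfloor}$, with $s=0$ where $\mu=0$. In both cases, $s\in I$ and $|s|\geq\sqrt\mu$. The functions $a_i=y_i/s$, extended by zero where $\mu=0$, are bounded by $\sqrt\mu$ and hence lie in~$I$.

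As $y_i=sa_i$, we have $I=I^2$. Any relation $\sum_ib_iy_i=0$ over $\Cf(X)$ implies $\sum_ib_ia_i=0$ pointwise, so $I$ is flat by the equational criterion. Therefore, $\Tor_j^{\Cf(X)}(\Cf(Z),\Cf(Z))=0$ for $j>0$. This vanishing survives localizing and tensoring with~$\Lambda$.
\end{proof}

\section{Valuation rings detect germs}\label{s:germ}

In this section, we prove Theorem~\ref{main_d}. We fix $X$, $x$, and~$\Lambda$, and abbreviate $K_n(R\otimes\Lambda)$ to $K_n^\Lambda(R)$.

\subsection{Lifting asymptotic solutions}

\begin{lemma}\label{retract}
Let $D\subset k^N$ be a closed ball and $P\colon k^N\to k^r$ a polynomial map. For sufficiently small $\epsilon>0$, the set $Y=D\cap P^{-1}(0)$ is a retract of $D_\epsilon=\{y\in D\mid\|P(y)\|\leq\epsilon\}$.
\end{lemma}

\begin{proof}
By compactness, every neighborhood of~$Y$ contains some~$D_\epsilon$. So we may assume $Y\neq\emptyset$, and it is enough to retract a neighborhood onto~$Y$.

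In the archimedean case, $Y$ is a compact semialgebraic set, hence homeomorphic to a finite simplicial complex~\cite[Theorem~9.2.1]{BCR98}. Like any compact locally contractible subset of a Euclidean space, it is a neighborhood retract~\cite[Theorem~A.7]{Hat02}.

In the nonarchimedean case, the open balls with center $y\notin Y$ and radius $\operatorname{dist}(y,Y)$ partition $k^N\setminus Y$. All points of such a ball have the same nearest points in~$Y$; send the ball to one of them. The resulting retraction $k^N\to Y$ is locally constant off~$Y$ and moves each~$y$ by $\operatorname{dist}(y,Y)$, so it is continuous.
\end{proof}

\begin{proposition}\label{lift}
Let $Z\subset X$ be a closed subset containing~$x$, with complement~$U$. Any map from a commutative $k$-algebra of finite type to $\Cb(U)_x/\Cf_0(U)_x$ lifts to $\Cb(U)_x$.
\end{proposition}

\begin{proof}
Write the algebra as $k[t_1,\dotsc,t_N]/(P_1,\dotsc,P_r)$ and let $P=(P_1,\dotsc,P_r)$. After shrinking~$X$, the map is represented by a bounded continuous $g\colon U\to k^N$ with $P\circ g\in\Cf_0(U)^r$. Choose a closed ball $D\supset g(U)$ and a retraction $\rho\colon D_\epsilon\to Y$ as in Lemma~\ref{retract}. Since $P\circ g$ extends continuously by zero to~$Z$ and $x\in Z$, we can shrink~$X$ further so that $g(U)\subset D_\epsilon$.

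Now $h=\rho\circ g$ is bounded and continuous and satisfies $P\circ h=0$. On the compact set~$D_\epsilon$, the continuous function $\rho(y)-y$ vanishes wherever $P$ does, so it tends to zero as $P(y)$ does. Hence $h-g\in\Cf_0(U)^N$, and $h$ gives the lift.
\end{proof}

\begin{corollary}\label{cut}
For any closed subset $Z\subset X$ with complement~$U$, the map
\[
K_n^\Lambda(\Cf(X)_x)\to K_n^\Lambda(\Cf(Z)_x)\oplus K_n^\Lambda(\Cb(U)_x)
\]
is injective.
\end{corollary}

\begin{proof}
If $x\notin Z$, then $\Cf(X)_x=\Cb(U)_x$. Assume $x\in Z$ and let $Q=\Cb(U)_x/\Cf_0(U)_x$. By Lemma~\ref{torunital}, Theorem~\ref{excision} applies to the square
\[
\begin{tikzcd}
\Cf(X)_x\ar[r]\ar[d]&\Cf(Z)_x\ar[d]\\
\Cb(U)_x\ar[r]&Q
\end{tikzcd}
\]
tensored with~$\Lambda$. By the Mayer--Vietoris sequence, it suffices to see that $K_{n+1}^\Lambda(\Cb(U)_x)\to K_{n+1}^\Lambda(Q)$ is surjective. Every class in the target comes from a subalgebra of~$Q$ of finite type, and the inclusion of this subalgebra lifts by Proposition~\ref{lift}.
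\end{proof}

\subsection{Piecewise continuous functions}

\begin{definition}
Let $\Bf(X)$ be the set of bounded functions $X\to k$ for which there is a chain of closed subsets $\emptyset=X_0\subset\dotsb\subset X_l=X$ such that the function is continuous on each \emph{stratum} $X_i\setminus X_{i-1}$.
\end{definition}

Two chains $(X_i)_i$ and $(X'_j)_j$ have a common refinement, namely the sets $X_{i-1}\cup(X_i\cap X'_j)$ in lexicographic order. Hence $\Bf(X)$ is a $\Cf(X)$-algebra, the filtered union of the algebras $\prod_i\Cb(X_i\setminus X_{i-1})$.

\begin{lemma}\label{divide}
For $f,g\in\Bf(X)$, there is an idempotent $e\in\Bf(X)$ such that $g$ divides~$ef$ and $f$ divides $(1-e)g$.
\end{lemma}

\begin{proof}
Choose a chain that works for both $f$ and~$g$. In each stratum, the subsets $\{f=g=0\}\subset\{|f|\leq|g|\}$ are closed. So we can refine the chain until each stratum lies in one of
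\[
W_0=\{f=g=0\},\qquad W_1=\{|f|\leq|g|,\ g\neq0\},\qquad W_2=\{|f|>|g|\}.
\]
Then $\Bf(X)$ contains the indicator function~$e$ of~$W_1$, as well as the functions $f/g$ on~$W_1$ and $g/f$ on~$W_2$, both extended by zero. These witness the two divisibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_d}]
By Corollary~\ref{cut} and induction on the length of a chain, $K_n^\Lambda(\Cf(X)_x)$ injects into $K_n^\Lambda\bigl(\prod_i\Cb(X_i\setminus X_{i-1})_x\bigr)$ for every chain. Passing to the colimit, we see that $\alpha$ is nonzero in $K_n^\Lambda(\Bf(X)_x)$.

The ring $\Bf(X)_x$ is reduced and $K_n^\Lambda$ preserves filtered colimits. Hence by Zorn's lemma, there is an ideal~$J$ maximal among the radical ideals for which $\alpha$ is nonzero in $K_n^\Lambda(\Bf(X)_x/J)$. Let $V=\Bf(X)_x/J$, which is a nonzero ring. It has no nontrivial idempotent, since otherwise $\alpha$ would survive in one of two proper reduced quotients. By Lemma~\ref{divide}, of any two elements of~$V$, one divides the other. If $fg=0$ in~$V$ and, say, $g$ divides~$f$, then $f^2=0$ and so $f=0$. Therefore, $V$ is a valuation ring.
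\end{proof}

\section{\texorpdfstring{$K$}{K}-theory of valuation rings}\label{s:val}

We need the following, which is well known for $F=k$; see~\cite[Theorem~3.3]{KM21}, and~\cite{Sad24} for twisted versions. We include a direct proof.

\begin{proposition}\label{val}
For a valuation ring~$V$ containing~$k$, the ring $V\otimes F$ is $K$-regular and its negative $K$-groups vanish.
\end{proposition}

A ring is \emph{regular coherent} if every finitely presented right module has a finite resolution by finitely generated projective modules. This property passes to central localizations, since a finitely presented module over a localization is the localization of a finitely presented module. Quillen's resolution and dévissage theorems give the following; see~\cite{Wal78,Swa19}:

\begin{theorem}[Waldhausen]\label{nil}
If $R$ is regular coherent, then $\NK_n(R)=0$ for $n\geq1$.
\end{theorem}

The graded argument in the next proof goes back to Nagata~\cite{Nag66}.

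\begin{lemma}\label{regcoh}
The ring $V[T_1,\dotsc,T_m]\otimes F$ is regular coherent.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of~$V$. Consider first a finitely generated graded module~$M$ over $V[T_0,\dotsc,T_m]$ that is torsion free over~$V$. Its graded pieces are finite free over~$V$. Lift a minimal set of homogeneous generators of $M\otimes_V\kappa$. By Nakayama's lemma in each degree, we get a surjection onto~$M$ from a finite graded free module. It splits over~$V$, so its kernel~$M'$ has finite free graded pieces, and $M'\otimes_V\kappa$ is the first syzygy of $M\otimes_V\kappa$. By Hilbert's basis theorem and Nakayama's lemma, $M'$ is finitely generated, and we can repeat the process. It stops by Hilbert's syzygy theorem. Thus $M$ has a finite graded free resolution.

Now take a matrix over $R=V[T_1,\dotsc,T_m]$ and homogenize its entries to a common degree. The previous paragraph applies to the image of the new matrix, so its cokernel has a finite graded free resolution. Setting $T_0=1$ is exact on graded modules. Hence the cokernel of the original matrix has a finite free resolution, and $R$ is regular coherent.

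Finally, a finitely presented module~$L$ over $R\otimes F$ is finitely presented over~$R$. Therefore, the induced module $L\otimes F$ is perfect over $R\otimes F$. As the central simple $k$-algebra~$F$ is separable, $L$ is a direct summand of $L\otimes F$, and so it is perfect too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{val}]
Let $R$ range over the rings $(V\otimes F)[\NN^a\times\ZZ^b]$, which are regular coherent by Lemma~\ref{regcoh}. Then $\NK_n(R)=0$ for $n\geq1$. Also, $K_0(R[t])\to K_0(R[t^{\pm1}])$ is surjective: extend a finitely generated projective module to a finitely presented $R[t]$-module and resolve it. Hence $K_{-1}(R)=0$. By the fundamental theorem, $K_{n-1}(R)$ is a natural retract of $K_n(R[t^{\pm1}])$. Descending induction now gives $\NK_n(R)=0$ for all~$n$ and $K_n(R)=0$ for $n<0$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-theory of rings of continuous functions}\label{s:main}

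Applying Theorem~\ref{main_d} with $\Lambda$ a polynomial algebra over~$F$, together with Proposition~\ref{val}, we get the local form of the main theorems:

\begin{corollary}\label{local}
For every $x\in X$, the ring $\Cf(X;F)_x$ is $K$-regular and its negative $K$-groups vanish.
\end{corollary}

It remains to globalize. For profinite sets this is immediate:

\begin{proof}[Proof of Theorem~\ref{main_b}]
The ring $\Cf(X;F)_x$ is the filtered colimit of $\Cf(W;F)$ over the clopen neighborhoods~$W$ of~$x$. So by Corollary~\ref{local} and compactness, a class of negative degree vanishes on each member of a finite clopen partition of~$X$. Hence it is zero.
\end{proof}

\subsection{\texorpdfstring{$K$}{K}-regularity}\label{ss:reg}

That $K$-regularity is a local property is due to Vorst~\cite{Vor79}, following Quillen~\cite{Qui76}. We recall the argument, as our rings may be noncommutative.

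\begin{lemma}[Vorst]\label{vorst}
Let $A$ be an algebra over a commutative ring~$R$ and $\Sigma\subset R$ a multiplicative subset. Then $\NK_n(\Sigma^{-1}A)$ is the filtered colimit of copies of $\NK_n(A)$ along the substitutions $S\mapsto sS$ for $s\in\Sigma$.
\end{lemma}

\begin{proof}
The colimit of $A[S]$ along these substitutions is $\tilde A=A\times_{\Sigma^{-1}A}\Sigma^{-1}A[S]$. The projection $\tilde A\to\Sigma^{-1}A[S]$ is a central localization. By Theorem~\ref{excision}, the fibers of $K(\tilde A)\to K(A)$ and $K(\Sigma^{-1}A[S])\to K(\Sigma^{-1}A)$ agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_c}]
Let $A$ be a polynomial ring over $\Cf(X;F)$. We must show that a class $\alpha(T)\in K_n(A[T])$ with $\alpha(0)=0$ is zero. Let $J$ be the set of $s\in\Cf(X)$ such that
\[
\alpha(T+sS)=\alpha(T)\quad\text{in }K_n(A[T,S]).
\]
The substitutions $S\mapsto aS$ and $T\mapsto T+s'S$ show that $J$ is an ideal. For each $x\in X$, the class $\alpha(T+S)-\alpha(T)\in\NK_n(A[T])$ vanishes in $\NK_n(A_x[T])$, since this group is zero by Corollary~\ref{local}. By Lemma~\ref{vorst}, there is $s\in J$ with $s(x)\neq0$. Hence $J$ lies in no maximal ideal, so $1\in J$. Setting $T=0$ gives $\alpha(S)=\alpha(0)=0$.
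\end{proof}

\subsection{Comparison with topological \texorpdfstring{$K$}{K}-theory}

Let $F$ be $\RR$, $\CC$, or~$\HH$, and let $E$ be the periodic spectrum $\mathrm{KO}$, $\mathrm{KU}$, or $\mathrm{KSp}$, respectively. The topological $K$-theory of the Banach algebra $\Cf(X;F)$ is $\Gamma(X;\cst E)$, by the Serre--Swan theorem and~\cite[Theorem~7.1.0.1]{Lur09}. The classical comparison map~\cite[Theorem~2.1]{Ros05} is thus a natural map of spectra
\[
c_X\colon K(\Cf(X;F))\to\Gamma(X;\cst E).
\]
It is bijective on~$\pi_0$. It is surjective on~$\pi_1$, where it sends an invertible matrix to its path component.

\begin{proof}[Proof of Theorem~\ref{main_a}]
For a compactum~$Z$, let $H(Z)=\cofib(c_Z)$. By what we just recalled, $\pi_1H(Z)=0$. For closed subsets $Z_1,Z_2\subset X$, we have a fiber sequence
\[
H(Z_1\cup Z_2)\to H(Z_1)\oplus H(Z_2)\to H(Z_1\cap Z_2).
\]
Indeed, topological $K$-theory satisfies excision, and so does $K(\Cf(-;F))$ by Theorem~\ref{excision} and Lemma~\ref{torunital}. Since $\pi_1H(Z_1\cap Z_2)=0$, this remains a fiber sequence after applying~$\tau_{\leq0}$.

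For an open subset $W\subset X$, let
\[
\Hs(W)=\varprojlim_{Z\subset W\text{ compact}}\tau_{\leq0}H(Z).
\]
This is a sheaf of $0$-truncated spectra on~$X$. Indeed, it vanishes on~$\emptyset$ and takes directed unions to limits. It satisfies Mayer--Vietoris by the previous paragraph, since every compact subset of $W_1\cup W_2$ is a union of compact subsets of $W_1$ and~$W_2$. Its global sections are $\tau_{\leq0}H(X)$, and restriction to compact subsets gives a map $\cst E\to\Hs$.

Since open and closed neighborhoods of~$x$ are mutually cofinal, the stalk of this map at~$x$ is
\[
E\to\tau_{\leq0}\cofib\bigl(K(\Cf(X;F)_x)\to E\bigr).
\]
Here $K(\Cf(X;F)_x)$ is connective by Corollary~\ref{local}, and its map to~$E$ is bijective on~$\pi_0$. So the stalk is the truncation map $E\to\tau_{<0}E$. Equivalences of truncated sheaves can be checked on stalks. It follows that $\Hs$ is $(-1)$-truncated and that $\cst E\to\Hs$ factors uniquely through an equivalence $\cst{\tau_{<0}E}\simeq\Hs$. By uniqueness, this equivalence is natural in~$X$.

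Consequently, the fiber of the composite $\Gamma(X;\cst E)\to H(X)\to\tau_{\leq0}H(X)$ is $\Gamma(X;\cst{\tau_{\geq0}E})$. The fibers of the two maps and of their composite form a natural fiber sequence
\[
K(\Cf(X;F))\to\Gamma(X;\cst{\tau_{\geq0}E})\to\tau_{\geq1}H(X).
\]
The last term is $2$-connective, as $\pi_1H(X)=0$. Hence the first map is bijective on~$\pi_n$ for $n\leq0$.
\end{proof}

\section{Variant: smooth algebras}\label{s:smooth}

The following is~\cite[Theorem~8.7\,(2)]{Aok24}. It is a formal consequence of Theorem~\ref{main_c}, because $K$-regularity ascends along étale maps; for commutative rings, compare van der Kallen~\cite{vdK86}.

\begin{theorem}
If $A$ is a smooth commutative $\Cf(X)$-algebra, then $A\otimes F$ is $K$-regular.
\end{theorem}

\begin{proof}
Fix~$m$ and consider the localizing invariant
\[
G=\cofib\bigl(K(-\otimes F)\to K(-\otimes F[T_1,\dotsc,T_m])\bigr)
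\]
of $k$-linear stable $\infty$-categories. We evaluate it on schemes via~$\Perf$. By Zariski descent, we may assume that $A$ is étale over a polynomial algebra~$R$ over $\Cf(X)$. Choose a closed embedding of $Y=\Spec A$ into~$\Aff^r_R$. By Theorem~\ref{main_c} and Lemma~\ref{vorst}, $G$ vanishes on the principal open subsets of~$\Aff^r_R$, and hence on all quasicompact open subsets. By the localization sequence, it vanishes on $\Perf(\Aff^r_R\text{ on }Y)$.

The preimage of~$Y$ under the étale map $\Aff^r_A\to\Aff^r_R$ is $Y\times_RY$, in which the diagonal~$\Delta$ is open and closed. Étale excision~\cite[Theorem~2.6.3]{TT90} therefore identifies $\Perf(\Aff^r_R\text{ on }Y)$ with $\Perf(\Aff^r_A\text{ on }\Delta)$. Since $\Delta$ is a section of $\Aff^r_A\to Y$, pushing forward along the section and then along the projection exhibits $\Perf(A)$ as a retract of this category. Hence $G(A)=0$.
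\end{proof}

On the other hand, Theorem~\ref{main_b} does not extend to smooth algebras:

\begin{example}
Let $k$ be nonarchimedean with uniformizer~$\pi$, and let $X=\NN\cup\{\infty\}$. Define $f\in\Cf(X)$ by $f(n)=\pi^n$ and $f(\infty)=0$. The algebra
\[
A=\Cf(X)[y,z]/(fz-y(y-1))
\]
is smooth over $\Cf(X)$, since $(2y-1)^2=1+4fz$ in it. We show that $K_{-1}(A)\neq0$.

Write $A_R$ for the base change to a $\Cf(X)$-algebra~$R$. Let $Q=\Cb(\NN)/\Cf_0(\NN)$ and let $k=\Cf(\{\infty\})$. The Milnor square of the ideal $\Cf_0(\NN)$ gives an exact sequence
\[
K_0(A_{\Cb(\NN)})\oplus K_0(A_k)\to K_0(A_Q)\to K_{-1}(A).
\]
Let $\delta\colon K_0(A_R)\to H^0(\Spec R;\ZZ)$ be the difference of the ranks along the sections $(y,z)=(1,0)$ and $(0,0)$. For $R=\Cb(\NN)$, it is zero, because $\NN$ is dense in $\Spec R$ and the fibers over~$\NN$ are affine lines. For $R=k$, its values are constant functions. For $R=Q$, it is surjective, because $A_Q=Q[z]\times Q[z]$. The indicator function of the even numbers shows that $\Spec Q$ is disconnected. So the first map in the sequence is not surjective.
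\end{example}

\begin{remark}
This contradicts~\cite[Theorem~8.7\,(1)]{Aok24} as stated in the February 2024 version. The retraction used in the proof of~\cite[Proposition~8.3]{Aok24} need not be a map over the base, just as our lift in Proposition~\ref{lift} need not be $\Cf(X)$-linear. Theorem~\ref{main_b} is not affected, as its coefficients do not vary over~$X$.
\end{remark}

\end{document}
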